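\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,text={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Calegari spheres from fibered knot subgroups]
{Calegari's homotopy 4-spheres from fibered knot subgroups are standard}
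\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha and Kim showed that a Calegari homotopy 4-sphere is standard when its defining free group automorphism is the monodromy of a fibered knot. We extend this to automorphisms whose outer class comes from an oriented surface and which are a fibered knot monodromy on some invariant subgroup lying in no proper free factor. Every fibered torus or cable knot gives infinitely many non-geometric automorphisms of this kind. The proof combines a classification of knot subgroups with a Euclidean algorithm of torus surgeries. We also show that the question for arbitrary automorphisms is equivalent to the question for doubles of arbitrary contractible 2-handlebodies.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group on $x_1,\dots,x_n$. Call $\phi\in\Aut(F_n)$ \emph{admissible} if
\[
  P_\phi=\langle x_1,\dots,x_n\mid \phi(x_1)=x_1,\dots,\phi(x_n)=x_n\rangle
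\]
presents the trivial group. Calegari~\cite{Cal} observed that a homotopy 4-sphere arises from such an automorphism as an open book: the page is a punctured connected sum of $n$ copies of $S^1\times S^2$, and the monodromy induces~$\phi$. Its diffeomorphism type depends only on $\phi$ (Lemma~\ref{lem:CK}), and we denote it by~$\Sigma(\phi)$.

An automorphism is \emph{geometric} if it is induced by the monodromy of a fibered knot in $S^3$, with the basepoint on the boundary of the fiber. Cha and Kim~\cite[Theorem~A]{CK} proved that $\Sigma(\phi)\cong S^4$ for geometric $\phi$, and left the other automorphisms open. Their hypothesis is rigid, and can be destroyed by composing with an inner automorphism. We show that, for outer classes coming from surfaces, it is enough to impose it on a subgroup. Say that a subgroup of $F_n$ is \emph{filling} if no proper free factor contains it.

\begin{theoremalpha}\label{thm:main}
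Let $\phi\in\Aut(F_n)$ be admissible. Suppose that
\begin{enumerate}
\item the class of $\phi$ in $\Out(F_n)$ is induced by an orientation preserving diffeomorphism of a compact oriented surface, and
\item there is a filling subgroup $A\subset F_n$ such that $\phi(A)=A$ and $\phi|_A$ is geometric.
\end{enumerate}
Then $\Sigma(\phi)$ is diffeomorphic to~$S^4$.
\end{theoremalpha}

The theorem of Cha and Kim is the case $A=F_n$. The extension is strict: if $K$ is a nontrivial torus knot or a fibered cable knot, the outer class of its monodromy contains infinitely many non-conjugate, non-geometric automorphisms to which Theorem~\ref{thm:main} applies (Proposition~\ref{prop:examples}). The conclusion also passes to block triangular automorphisms whose diagonal blocks satisfy the hypotheses (Proposition~\ref{prop:extension}).

All manifolds and diffeomorphisms below are smooth.

\subsubsection*{Comparison with earlier work}

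Admissible automorphisms in the outer class of a fibered knot correspond to normal generators of the knot group. Normal generators other than meridians were studied by Tsau~\cite{Tsau}, Silver, Whitten and Williams~\cite{SWW} and Dutra~\cite{Dutra}. Suciu~\cite{Suciu} used those of the trefoil group to construct 2-knots.

The spheres in Theorem~\ref{thm:main} include those of the Akbulut--Kirby presentations~\cite{AK} (Example~\ref{ex:AK}). These remain test cases for the Andrews--Curtis conjecture, so we do not attempt a proof by sliding 1- and 2-handles. Gompf~\cite{Gompf91} showed that these particular spheres are standard. Meier and Zupan~\cite{MZ} treated the Casson--Gordon balls of the knots $T_{p,q}\#T_{-p,q}$, which give certain automorphisms in the outer class of $T_{p,q}$, and proved the stronger statement that the balls themselves are standard. Our families allow every torus knot and every fibered cable knot, with an arbitrary word as a parameter.

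\subsubsection*{Methods of the proof}

Let $M$ be the mapping torus of the surface diffeomorphism. Then $\Sigma(\phi)$ is obtained from $\partial(M\times D^2)$ by surgery on a loop~$t$. If $t$ is peripheral in $M$, the argument of Cha and Kim applies. Otherwise we show that $t$ lies in a Seifert piece of $M$ and is a band sum of two special curves. The band may be arbitrarily complicated, and its projection to the base orbifold is only immersed.

In the 4-manifold, the base orbifold gains a dimension and the band becomes embedded. Together with the Seifert fibers and the surgery disk, it produces an embedded 3-ball in~$\Sigma(\phi)$. This ball supplies 0-framed disks, which allow us to replace a companion knot by the unknot and then to run the Euclidean algorithm on the multiplicities of two singular fibers. When one multiplicity reaches 1, the band no longer matters.

Simplifying a homotopy sphere by torus surgeries that do not change it is an idea of Gompf~\cite{Gompf10}, and twists along vertical tori are central in~\cite{MZ}. Our replacement lemma is a variant of results of Akbulut~\cite{Akb} and Iwase~\cite{Iwase}. Embeddings between knot groups were studied by Gonz\'alez-Acu\~na and Whitten~\cite{GAW}; we prove what we need about them directly.

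\subsubsection*{Application to Casson--Gordon balls}

Let $g$ be an orientation preserving diffeomorphism of the 3-dimensional handlebody of genus $n$ which is the identity on a disk $D$ in the boundary. Let $C(g)$ be the mapping torus of $g$ with a 2-handle attached along $D\times S^1$, as in \cite{CG} and~\cite[\S3.1]{CK}. The following extends \cite[Theorem~B]{CK}.

\begin{theoremalpha}\label{thm:CG}
If $g$ induces an automorphism satisfying the hypotheses of Theorem~\ref{thm:main}, then the double of $C(g)$ is diffeomorphic to~$S^4$. In particular, $C(g)$ and the homology sphere $\partial C(g)$ embed in~$S^4$.
\end{theoremalpha}

\begin{proof}
By the proof of \cite[Lemma~3.2]{CK}, this double is a Calegari sphere for the automorphism induced by~$g$.
\end{proof}

\subsubsection*{Arbitrary automorphisms}

We do not prove that every Calegari sphere is standard, and we do not know whether either hypothesis of Theorem~\ref{thm:main} can be dropped. The next result identifies the general question with a well-known open problem. A balanced presentation $\cP$ of the trivial group determines a homotopy 4-sphere $\Sigma(\cP)$, the boundary of the corresponding 5-dimensional handlebody.

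\begin{theoremalpha}\label{thm:universal}
Let $\cP$ be a balanced presentation of the trivial group with $m$ generators, and let $c\ge1$. There is an admissible $\phi\in\Aut(F_{2m})$ with $\Sigma(\phi)\cong\Sigma(\cP)$ which agrees, modulo the $c$th lower central subgroup, with the monodromy of a connected sum of $m$ trefoils.

Consequently, all Calegari spheres are standard if and only if the double of every compact contractible 4-manifold with handles of index at most 2 is standard.
\end{theoremalpha}

Section~\ref{sec:prelim} describes Calegari spheres by presentations and by surgery, proves Theorem~\ref{thm:universal}, and constructs the examples. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Calegari spheres, presentations and examples}\label{sec:prelim}

\subsection{Five-dimensional handlebodies}

A \emph{5-dimensional handlebody} will mean an oriented one, with a single 0-handle and no handles of index greater than~2. It determines a presentation of its fundamental group. The following lemma goes back to Andrews and Curtis~\cite{AC}.

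\begin{lemma}\label{lem:AC}
Let $\cP$ be a balanced presentation of the trivial group. All 5-dimensional handlebodies with presentation $\cP$ are diffeomorphic. Their boundary $\Sigma(\cP)$ does not change if a relator is inverted, conjugated, or multiplied by another relator. Nor does it change if a generator $x$ is eliminated using a relator $x=v$, where $v$ is a word in the other generators.
\end{lemma}

\begin{proof}
The attaching circles lie in a 4-manifold, so their homotopy classes determine them up to isotopy. Each has two framings. Rotate a 1-handle $D^1\times D^4$ by the generator of $\pi_1\SO(4)$. This gives a diffeomorphism of the union of the 0- and 1-handles which is trivial on $\pi_1$, and which changes the framing of each attaching circle by the corresponding exponent sum modulo~2. The matrix of exponent sums is invertible modulo 2, so all choices of framings are related in this way. The moves are realized by isotopies, handle slides and cancellations.
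\end{proof}

We will often glue two 5-dimensional handlebodies along neighborhoods $S^1\times D^3$ of loops $z_1$ and $z_2$ in their boundaries. This amounts to attaching a 1-handle, which cancels a 0-handle, and a 2-handle. The presentation of the result is the union of the two presentations, with the extra relator $z_1=z_2$.

\begin{lemma}[Cha--Kim]\label{lem:CK}
Every Calegari sphere whose monodromy induces $\phi$ is diffeomorphic to~$\Sigma(P_\phi)$.
\end{lemma}

\begin{proof}
By \cite[Lemma~3.2 and \S3.2]{CK}, it is the double of a 4-manifold $C$ with handles of index at most 2 and presentation $\langle x_i,t\mid tx_it^{-1}=\phi(x_i),\ t\rangle$. Apply Lemma~\ref{lem:AC} to $C\times I$ and eliminate~$t$.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\phi\in\Aut(F_n)$ preserve a free factor $B$, and let $\bar\phi$ be the induced automorphism of $F_n/\ncl{B}$. If $\phi|_B$ and $\bar\phi$ are admissible, then so is $\phi$, and $\Sigma(\phi)\cong\Sigma(\phi|_B)\#\Sigma(\bar\phi)$.
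\end{proposition}

\begin{proof}
Use a basis of $F_n$ extending one of~$B$. The relators of $P_{\phi|_B}$ normally generate $B$, so they can be used to delete the letters of $B$ from the other relators. What remains is the disjoint union of $P_{\phi|_B}$ and~$P_{\bar\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $\cP=\langle y_1,\dots,y_m\mid r_1,\dots,r_m\rangle$, and let $\Gamma_k$ be the $k$th lower central subgroup of the free group on the~$y_i$. We first arrange that $r_i\equiv y_i \bmod \Gamma_c$ using the moves of Lemma~\ref{lem:AC}; this normalization is known, cf.~\cite{Mya}. Row operations on the exponent matrix give $r_i\equiv y_i\bmod\Gamma_2$. Suppose $r_i\equiv y_i\bmod \Gamma_k$ for all $i$, with $k\ge2$. Modulo $\Gamma_{k+1}$, the element $y_i^{-1}r_i$ is a product of commutators of weight $k$ in the generators, each involving some $y_j$ with $j\ne i$. Replacing this $y_j$ by $r_j$ does not change the commutator modulo $\Gamma_{k+1}$, and puts it in~$\ncl{r_j}$. So the moves give $r_i\equiv y_i\bmod\Gamma_{k+1}$.

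On the free group generated by $x_1,y_1,\dots,x_m,y_m$, define
\[
  \phi(x_i)=y_i,\qquad \phi(y_i)=x_i^{-1}y_i^2r_i^{-1}.
\]
This map is onto, hence an automorphism. Eliminating the $x_i$ from $P_\phi$ leaves $\cP$, so $\Sigma(\phi)\cong\Sigma(\cP)$.

When $r_i=y_i$ for all $i$, we get the free product of $m$ copies of $x\mapsto y$, $y\mapsto x^{-1}y$. The latter fixes $xy^{-1}x^{-1}y$, is admissible, and has trace 1 on homology, so it is the monodromy of a trefoil. This proves the first assertion. The second follows because the double of a 4-manifold $C$ is $\partial(C\times I)$, and every Calegari sphere is a double of the stated kind.
\end{proof}

\subsection{Surgery on a loop}

Let $M$ be a compact oriented 3-manifold whose boundary is a torus, and let $\gamma$ normally generate $\pi_1M=\pi_1\partial(M\times D^2)$. Denote by $\Sigma(M,\gamma)$ the result of surgery on $\partial(M\times D^2)$ along~$\gamma$. It bounds the union of $M\times D^2$ and a 2-handle, whose presentation is balanced since $\chi(M)=0$. By Lemma~\ref{lem:AC}, the framing of $\gamma$ is irrelevant.

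\begin{lemma}\label{lem:peripheral}
If $\gamma$ is conjugate into $\pi_1\partial M$, then $\Sigma(M,\gamma)\cong S^4$.
\end{lemma}

\begin{proof}
The class of $\gamma$ generates $H_1(M)$, which is infinite. So $\gamma$ is represented by a simple closed curve in~$\partial M$. Attaching a 3-dimensional 2-handle along it gives a simply connected manifold bounded by $S^2$, which is $D^3$ by Perelman's theorem~\cite{MT}. Hence $\Sigma(M,\gamma)\cong\partial(D^3\times D^2)$.
\end{proof}

This is essentially the argument of~\cite{CK}.

\begin{lemma}\label{lem:torus}
Let $\phi$ be admissible and satisfy hypothesis~\textup{(1)}, and let $M$ be the mapping torus of the surface diffeomorphism. Then $M$ is the exterior of a fibered knot in a homology sphere, $\pi_1M=F_n\rtimes_\phi\langle t\rangle$, and $\Sigma(\phi)\cong\Sigma(M,t)$.
\end{lemma}

\begin{proof}
The group $\pi_1M$ is $F_n\rtimes_\phi\langle t\rangle$, which is normally generated by~$t$. So $H_1(M)=\Z$, and $H_2(M)=0$ since $\chi(M)=0$. By duality, $\partial M$ is one torus and carries $H_1(M)$. This gives the first assertion.

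We may therefore assume that the diffeomorphism fixes the boundary of the surface. It induces an automorphism $\phi_0$ with $\phi(x)=v\phi_0(x)v^{-1}$ for some $v\in F_n$. The manifold $M$ has a handle decomposition with presentation $\langle x_i,t_0\mid t_0x_it_0^{-1}=\phi_0(x_i)\rangle$, and $t=vt_0$. Adding the relator $vt_0$ and eliminating $t_0$ gives~$P_\phi$.
\end{proof}

\subsection{Torus knots and cable knots}

We recall some facts about the exterior $M$ of a nontrivial fibered knot in a homology sphere. Write $G=\pi_1M$, let $\epsilon\colon G\to\Z$ be the abelianization, and let $F=\Ker\epsilon$ be the group of the fiber surface.%

The JSJ tori of $M$ separate. They can be made transverse to the fibration, and then meet a fiber in essential, non-peripheral curves (see \cite[\S4]{EN}). The group $G$ acts on the Bass--Serre tree $\cT$ of the decomposition. We call the piece containing $\partial M$ the \emph{root piece}.

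A Seifert piece $V$ has a planar base. Its regular fiber $z$ generates the center of $\pi_1V$, and $\epsilon(z)\ne0$; we orient $z$ so that $\epsilon(z)>0$. The quotient $\bar V=\pi_1V/\langle z\rangle$ is a free product of cyclic groups. We use the following results of Jaco--Shalen and Johannson; see \cite[VI.1.6, VI.3.4]{JS} and \cite[\S2.5]{AFW}.

\begin{enumerate}
\item[(J1)] A noncyclic centralizer of a nontrivial element is conjugate into the group of $\partial M$, of a JSJ torus, or of a Seifert piece. The nontrivial elements with nonabelian centralizer are the conjugates of powers of regular fibers, and the centralizer of $z^k$, $k\neq0$, is~$\pi_1V$.
\item[(J2)] For a knot in $S^3$, a Seifert root piece is a torus knot exterior, a cable space, or a composing space. In the last case the fiber is a meridian.
\end{enumerate}

Regard a nontrivial torus knot as a cable of the unknot. The exterior of a cable knot in $S^3$ is $N_1\cup(P\times S^1)\cup N_2$, where $P$ is a pair of pants, $N_1$ is the exterior of the companion, and $N_2$ is a solid torus with core~$y$. For coprime integers $p\ge2$ and $q\ge1$ we have
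\begin{equation}\label{eq:cable}
  G=\pi_1N_1*_{\langle z\rangle}\langle y\rangle,\qquad y^p=z,\qquad \epsilon(y)=q,\qquad \epsilon(\pi_1N_1)=p\Z .
\end{equation}
The meridian meets the fiber once, so it has the form $\mu=b_1b_2$, where $\{b_i,z\}$ is a basis of $\pi_1\partial N_i$. For a torus knot, $N_1$ is a solid torus whose core $x$ satisfies $x^q=z$, and $q\ge2$.

\begin{proposition}\label{prop:examples}
Let $K\subset S^3$ be a nontrivial torus knot or a fibered cable knot, with monodromy $\phi_0$ and root piece~$V$. For $w\in\pi_1V$, let $\phi_w\in\Aut(F)$ be conjugation by
\[
  t_w=b_1wb_2w^{-1}.
\]
Then $\phi_w$ satisfies all the hypotheses of Theorem~\ref{thm:main}. The $\phi_w$ represent infinitely many conjugacy classes in $\Aut(F)$, and those which are geometric are conjugate to~$\phi_0^{\pm1}$.
\end{proposition}

\begin{proof}
Since $w$ commutes with $z$, there is an endomorphism $\theta$ of $G$ which is the identity on $\pi_1N_1$ and sends $y$ to $wyw^{-1}$. Consider the tree of the amalgam~\eqref{eq:cable}. The vertices fixed by $\pi_1N_1$ and $w\langle y\rangle w^{-1}$ are joined by $\pi_1V$-translates of the base edge, all with stabilizer $\langle z\rangle$. So $\theta$ is injective by the ping-pong lemma.

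We have $\epsilon\theta=\epsilon$ and $\theta(\mu)=t_w$. The normal closure of $t_w$ contains $\theta(G)$, so it is~$G$. Thus $\phi_w$ is admissible, lies in the outer class of $\phi_0$, and is geometric on $A=\theta(F)$.

To see that $A$ is filling, let $B$ be the smallest free factor of $F$ containing~$A$. It is $\phi_w$-invariant. Put $\bar F=F/\ncl{B}$. In the quotient $\bar F\rtimes\langle t_w\rangle$ of $G$, the image of $\pi_1N_1$ is cyclic, so $z=t_w^{pq}$ is central. Dividing by $z$ gives a virtually free group $\bar F\rtimes\Z/pq$ which is normally generated by an element $t_w$ of finite order. By~\cite{KPS} it is the fundamental group of a reduced finite graph of finite groups. These groups embed in $\Z/pq$, and the graph is a tree because the abelianization is finite. If the tree had an edge, we could choose a leaf such that $t_w$ is conjugate into the group of another vertex. Killing all vertex groups except that of the leaf would give a nontrivial quotient in which $t_w$ dies. So the tree is a point, and $\bar F=1$.

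Suppose $\phi_w$ and $\phi_{w'}$ are conjugate. Then an automorphism of $G$ takes $t_w$ to~$t_{w'}$. By (J1) and \eqref{eq:cable}, the conjugates of $\pi_1V$ are the only nonabelian centralizers of nontrivial elements on which $\epsilon$ is onto. Also $t_{w'}$ fixes no edge of $\cT$, since $\epsilon(t_{w'})=1$. So the automorphism preserves $\pi_1V$ and descends to $\bar V$, which is $\Z_q*\Z_p$ or $\Z*\Z_p$. These groups have finite outer automorphism groups. For $w=(b_2b_1)^j$ the image of $t_w$ in $\bar V$ is cyclically reduced of length $4j+2$. Hence there are infinitely many classes.

Finally, suppose that $\phi_w$ is the monodromy of a knot~$J$. Its meridian $t_w$ has abelian centralizer, so $J$ is prime. Prime knots with isomorphic groups agree up to mirror image~\cite{Whi,GL}. Thus an automorphism of $G$ takes $\mu^{\pm1}$ to~$t_w$.
\end{proof}

\begin{example}\label{ex:AK}
For $K=T_{k,k+1}$ we have $G=\langle x,y\mid x^k=y^{k+1}\rangle$ and $\mu=xy^{-1}$. With $w=yx$, the relator $t_w$ reads $xyx=yxy$. So $\Sigma(\phi_w)$ is the sphere of the Akbulut--Kirby presentation $\langle x,y\mid x^k=y^{k+1},\ xyx=yxy\rangle$.
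\end{example}

\section{Proof of the main result}\label{sec:proof}

Subsection~\ref{sub:replace} gives a cut-and-paste lemma. In Subsection~\ref{sub:twisted} we use it to show that $\Sigma(M,\gamma)$ is standard for a class of loops called twisted meridians. Subsection~\ref{sub:subgroups} shows that the hypotheses of Theorem~\ref{thm:main} lead to such a loop or to a peripheral one.

\subsection{Replacing a knot exterior}\label{sub:replace}

The following lemma is close to Akbulut's theorem on knot surgery in the presence of a 0-framed disk~\cite{Akb}. For solid tori it reflects the relation between torus surgeries and Gluck twists~\cite{Iwase}. We give a direct proof.

\begin{lemma}\label{lem:replace}
Let $N$ and $N'$ be compact oriented 3-manifolds with the same boundary torus $T$, and suppose that Dehn filling either one along a curve $s\subset T$ gives~$S^3$. Suppose that their null-homologous longitudes agree in $H_1(T;\Z_2)$. Let $h$ be a 3-dimensional 2-handle attached to $N$ along $s$, and let $I\subset S^1$ be an arc. If a 4-manifold $Z$ contains
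\[
  (N\times S^1)\cup(h\times I),
\]
then replacing $N\times S^1$ by $N'\times S^1$ does not change the diffeomorphism type of~$Z$.
\end{lemma}

\begin{proof}
Let $U$ be the solid torus with boundary $T$ and meridian $s$, and view $h$ as a neighborhood of a meridian disk. The closure $C$ of $(U\times S^1)\sm(h\times I)$ is the product of $D^2$ and a punctured torus. So it consists of a 0-handle and two 1-handles.

The identifications $N\cup U\cong S^3\cong N'\cup U$ give two orientation preserving embeddings $e,e'\colon C\to S^3\times S^1$. Their exteriors are $(N\times S^1)\cup(h\times I)$ and $(N'\times S^1)\cup(h\times I)$. The two embeddings induce the same homomorphism to $\pi_1(S^3\times S^1)$. They also pull a product spin structure back to the same spin structure on $C$. Indeed, the spin structure that $S^3$ induces on $U$ is determined by the Seifert longitude modulo~2.

After an isotopy, $e$ and $e'$ agree on the 0-handle. The cores of the 1-handles are homotopic arcs in a 4-manifold, so we may assume that they agree too. The embeddings of each 1-handle then differ by an element of $\pi_1\SO(3)$, which is trivial because the spin structures agree. Hence $e$ and $e'$ are ambient isotopic. Their exteriors are therefore diffeomorphic relative to the boundary.
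\end{proof}

\subsection{Twisted meridians}\label{sub:twisted}

Let $M$ be a compact oriented 3-manifold whose boundary is a torus. Let $V\subset M$ be a Seifert fibered submanifold with planar base and regular fiber $z$, containing~$\partial M$. Assume that each component of $\overline{M\sm V}$ has an incompressible torus as its boundary. Let $N_1,\dots,N_r$ be these components together with fibered neighborhoods of the singular fibers. The rest of $M$ is the product of a planar surface and a circle.

\begin{definition}\label{def:twisted}
An element of $\pi_1M$ is a \emph{twisted meridian} if it is conjugate to $b_1wb_2w^{-1}$, where $w\in\pi_1V$ and, after renumbering the $N_l$, one of the following holds.
\begin{enumerate}
\item[(a)] $N_2$ is a solid torus. For $i=1,2$, the elements $b_i$ and $z$ generate the image of $\pi_1\partial N_i$ in $\pi_1N_i$. The group $\pi_1N_1*_{\langle z\rangle}\pi_1N_2$ is normally generated by~$b_1b_2$.
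\item[(b)] $N_1$ is a solid torus with core $\xi$. For integers with $p\alpha+q\beta=1$, we have $z=\xi^{pq}$, $b_1=\xi^{p\alpha}$ and $b_2=\xi^{q\beta}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:twisted}
If a twisted meridian $\gamma$ normally generates $\pi_1M$, then $\Sigma(M,\gamma)\cong S^4$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of 4-manifolds.}
Cut $M$ along vertical annuli to split off $N_1$ and $N_2$ in case~(a), or $N_1$ alone in case~(b). What remains is a manifold $M'$ with torus boundary. It contains a product $R\times S^1_z$, where $R$ is a planar surface with a boundary circle $\partial_0R$ such that $\partial M'=\partial_0R\times S^1_z$. The group $\pi_1V$ is generated by $\pi_1R$, $z$, $b_1$ and~$b_2$. A presentation for $M\times D^2$ consists of presentations for $M'$ and for the pieces split off, with relators identifying the copies of~$z$.

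The 4-manifold $\partial(M'\times D^2)$ contains $O\times S^1_z$, where
\[
  O=(R\times S^1)\cup(\partial_0R\times D^2).
\]
Choose a link $L=L_1\cup L_2$ in a ball in the 3-manifold $O$: an unlink in case~(a), and a Hopf link in case~(b). Write the boundary of the tubular neighborhood $\nu L_i$ as $b_i\times s_i$, where $b_i$ is a meridian and $s_i$ is a 0-framed longitude. Given compact oriented 3-manifolds $E_i$ with $\partial E_i=b_i\times S^1_z$, define
\begin{align*}
  X&=\bigl(\partial(M'\times D^2)\sm(\nu L\times S^1_z)\bigr)\cup(E_1\times s_1)\cup(E_2\times s_2),\\
  Q&=\bigl((S^3\sm\nu L)\times S^1_z\bigr)\cup(E_1\times s_1)\cup(E_2\times s_2).
\end{align*}
Let $Y$ be the closed 3-manifold obtained by gluing $E_1$ to $E_2$ with $b_1=-b_2$ and $z=z$. We consider only pairs $(E_1,E_2)$ with $Y\cong S^3$, and in the Hopf case only pairs of solid tori. If both $E_i$ are solid tori, with meridians $m_i=d_ib_i+k_iz$, the condition $Y\cong S^3$ reads
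\begin{equation}\label{eq:det}
  d_1k_2+d_2k_1=\pm1 .
\end{equation}

The manifold $Q$ bounds a 5-dimensional handlebody $W_Q$, as follows.
\begin{itemize}
\item If $L$ is an unlink, put $E=E_1\cup(P\times S^1_z)\cup E_2$, with $P$ a pair of pants. Writing $S^3=\partial(D^2\times D^2)$ shows that $Q=\partial(E\times D^2)$. Take $W_Q=E\times D^2$.
\item If $L$ is a Hopf link, then $(S^3\sm\nu L)\times S^1_z=T^3\times I$, with homology basis $b_1,b_2,z$. By \eqref{eq:det}, the classes $m_1$ and $m_2$ are part of a basis. So $Q\cong S^1\times S^3$, and we take $W_Q=S^1\times D^4$.
\end{itemize}
Now $X$ is obtained by removing a neighborhood of a circle $\mathrm{pt}\times S^1_z$ from each of $\partial(M'\times D^2)$ and $Q$, and gluing the results. Hence $X$ bounds the handlebody
\begin{equation}\label{eq:filling}
  (M'\times D^2)\cup_{S^1\times D^3}W_Q .
\end{equation}

We choose an initial pair. In case~(a), put $E_i=N_i$ if $N_i$ is not a solid torus. If $N_i$ is a solid torus with core $\xi_i$, write $z=\xi_i^{p_i}$ and $b_i=\xi_i^{\beta_i}$, and let $E_i$ be the solid torus with meridian $p_ib_i-\beta_iz$. The last condition in~(a) says that $\pi_1Y=1$, so $Y\cong S^3$ by Perelman's theorem.

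In case~(b), take the solid tori with meridians $m_1=qb_1-\alpha z$ and $m_2=pb_2-\beta z$. Then \eqref{eq:det} holds. The group $\pi_1Q$ has a generator $\xi$ with $b_1=\xi^{p\alpha}$, $b_2=\xi^{q\beta}$ and $z=\xi^{pq}$.

In both cases, the handlebody~\eqref{eq:filling} has the same presentation as $M\times D^2$. Multiplying $w$ by a power of $z$ does not change $\gamma$, so we may take $w\in\pi_1(O\sm\nu L)$. By Lemma~\ref{lem:AC}, surgery on this $X$ along $b_1wb_2w^{-1}$, with either framing, gives $\Sigma(M,\gamma)$.

\smallskip
\emph{Step 2: an embedded 3-ball.}
In $O\sm\nu L$, join collars of the meridians $b_1$ and $b_2$ by a band. This gives a pair of pants~$\Pi$. Since $O$ is 3-dimensional, we can choose the band to be embedded and to follow $w$. After adding a half twist if necessary, the third boundary curve $\gamma_0$ of $\Pi$ represents $b_1wb_2w^{-1}$.

Take a product neighborhood $\Pi\times I$ which meets each torus $b_i\times s_i$ in $b_i\times(\text{arc})$. Then the 3-manifold
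\[
  E_\Pi=E_1\cup(\Pi\times S^1_z)\cup E_2
\]
is embedded in $X$. It has a product neighborhood $E_\Pi\times I$ which meets $E_i\times s_i$ in $E_i\times(\text{arc})$.

Push $\gamma_0\times\mathrm{pt}$ slightly off $E_\Pi$ in the outward direction of~$\Pi$. Frame it by this direction, the $I$ direction and the $S^1_z$ direction. This framed loop does not depend on $E_1$ and~$E_2$. Let $\Sigma(E_1,E_2)$ be the result of surgery on $X$ along it.

One of the disks $D^2\times\mathrm{pt}\subset D^2\times S^2$ added in the surgery extends to a disk bounded by $\gamma_0\times\mathrm{pt}$. By our choice of framing, this disk thickens to $h_0\times I$, where $h_0$ is a 3-dimensional 2-handle attached to $E_\Pi$ along $\gamma_0\times\mathrm{pt}$. The union $(\Pi\times S^1_z)\cup h_0$ is a copy of $T^2\times[0,1]$ with a ball removed, in which $b_1$ is parallel to~$-b_2$. Therefore $E_\Pi\cup h_0$ is $Y$ with a ball removed, and
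\[
  (E_\Pi\cup h_0)\times I\subset\Sigma(E_1,E_2).
\]

\smallskip
\emph{Step 3: the Euclidean algorithm.}
Suppose $E_2$ is a solid torus. Let $s\subset\partial E_1$ be the curve that is identified with its meridian in~$Y$. Then $s$ bounds a disk in $E_\Pi\cup h_0$ whose interior misses~$E_1$. If $h$ is a neighborhood of this disk, then $\Sigma(E_1,E_2)$ contains $(E_1\times s_1)\cup(h\times I)$. Dehn filling $E_1$ along $s$ gives $Y\cong S^3$.

Let $\ell$ be the null-homologous longitude of~$E_1$. For any integer $j$, Lemma~\ref{lem:replace} allows us to replace $E_1$ by the solid torus with meridian $\ell+2js$, without changing $\Sigma(E_1,E_2)$. The new pair again has $Y\cong S^3$.

We may thus assume that both $E_i$ are solid tori. The argument is now symmetric in $E_1$ and $E_2$, and permits the changes
\[
  (d_1,d_2)\longmapsto(d_1-2jd_2,\,d_2),\qquad (d_1,d_2)\longmapsto(d_1,\,d_2-2jd_1).
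\]
By \eqref{eq:det}, the integers $d_1$ and $d_2$ are coprime. If neither is $\pm1$, then, up to symmetry, $|d_1|>|d_2|\ge2$. We can then choose $j$ with $|d_1-2jd_2|\le|d_2|$, which decreases $|d_1|+|d_2|$. After finitely many steps, one of the $d_i$ is~$\pm1$.

\smallskip
\emph{Step 4: the final pair.}
For this pair, one of $b_1$, $b_2$ is a power of $z$ in $\pi_1X$. It commutes with $w$, so the surgery loop is conjugate to $b_1b_2$. Moreover $W_Q\cong S^1\times D^4$. This always holds for the Hopf link, and for the unlink it holds because $E$ is now a solid torus.

The handlebody~\eqref{eq:filling} therefore has the presentation of $M'$, with one more generator $\xi$ and one more relator $\xi^d=z$, for some integer~$d$. The surgery loop is a power of~$\xi$. The surgered manifold is still diffeomorphic to $\Sigma(M,\gamma)$, so this loop normally generates $\pi_1X$. Since $H_1(X)$ is infinite, the loop is~$\xi^{\pm1}$.

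Eliminating $\xi$ leaves the presentation of $M'$ with the relator~$z$. Thus $z$ normally generates $\pi_1M'$, and $\Sigma(M,\gamma)\cong\Sigma(M',z)$ by Lemma~\ref{lem:AC}. As $z$ lies on $\partial M'$, Lemma~\ref{lem:peripheral} completes the proof.
\end{proof}

\subsection{Fibered knot subgroups}\label{sub:subgroups}

Recall that the boundary element of a compact oriented surface with one boundary component and positive genus lies in no proper free factor of the surface group.

\begin{lemma}\label{lem:tree}
Let $A$ be such a surface group, with boundary element $u$. Suppose that $A$ acts on a tree without inversions and that $u$ fixes a vertex~$v$. Then either $A$ fixes $v$, or some edge at $v$ has nontrivial stabilizer.
\end{lemma}

\begin{proof}
Suppose $av\ne v$, and let $e$ be the first edge on the path from $v$ to~$av$. Collapse all edges outside the orbit of~$e$. If $e$ has trivial stabilizer, then the stabilizer of the image of $v$ is a free factor of $A$. It contains $u$ but not $a$, which is impossible.
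\end{proof}

Now let $\phi$ and $A$ be as in Theorem~\ref{thm:main}. We may assume $n>0$, so that $A\ne1$. Let $M$ and $G=F\rtimes\langle t\rangle$ be given by Lemma~\ref{lem:torus}, where $F=F_n$, and let $V$ be the root piece. The subgroup $H=A\rtimes\langle t\rangle$ is the group of a nontrivial fibered knot $J\subset S^3$. Its meridian is $t$, and its longitude is the boundary element $u$ of~$A$. We are free to conjugate $A$ and $t$ simultaneously in~$G$.

\begin{proposition}\label{prop:classify}
Either $t$ is conjugate into $\pi_1\partial M$, or $V$ is Seifert fibered and $t$ is a twisted meridian.
\end{proposition}

\begin{proof}
Assume that $t$ is not conjugate into $\pi_1\partial M$.

\smallskip
\emph{Step 1: locating $t$ and $u$.}
If a free factor $B$ of $F$ contains a nontrivial power of $u$, then it contains~$u$. The intersection $A\cap B$ is then a free factor of $A$ containing $u$, so $A\subset B$ and $B=F$.

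Let $N$ be a component of $\overline{M\sm V}$. The group $F\cap\pi_1N$ is carried by a subsurface in the interior of the fiber, whose boundary curves are essential and non-peripheral. Some essential arc of the fiber misses this subsurface, so $F\cap\pi_1N$ lies in a proper free factor of~$F$. Hence no nontrivial power of $u$ is conjugate into $\pi_1N$. In particular, no such power fixes an edge of~$\cT$.

The centralizer of $u$ contains $\langle t,u\rangle\cong\Z^2$. By (J1), $V$ is Seifert fibered and, after conjugation, $\langle t,u\rangle\subset\pi_1V$. Let $v$ be the vertex of $\cT$ fixed by~$\pi_1V$.

\smallskip
\emph{Step 2: $J$ is a torus knot or a cable knot.}
Some element of $A\cap\pi_1V$ does not commute with~$u$. This is clear if $A$ fixes~$v$. Otherwise, Lemma~\ref{lem:tree} gives a nontrivial element of $A$ fixing an edge at~$v$. By Step~1 it has no nontrivial power in common with $u$, so it does not commute with~$u$.

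Abelian subgroups of $\bar V$ are cyclic, so $\langle t,u\rangle$ contains some $z^k\ne1$. The centralizer of $z^k$ in $H$ is $H\cap\pi_1V$. This group is nonabelian and contains the peripheral subgroup of~$J$. By (J1), the root piece $V'$ of $J$ is Seifert fibered and
\[
  \pi_1V'=H\cap\pi_1V .
\]
Its regular fiber $z'$ has nonabelian centralizer in $\pi_1V$, so $z'$ is a power of~$z$. It follows that $H\cap\langle z\rangle=\langle z'\rangle$.

The element $t$ is not a power of $z$, because $z$ is peripheral in~$M$. So $V'$ is not a composing space, and by (J2), $J$ is a torus knot or a cable knot. As in \eqref{eq:cable}, write
\[
  H=\pi_1N_1'*_{\langle z'\rangle}\langle y\rangle,\qquad y^p=z',\qquad \epsilon(z')=pq,\qquad t=a_1a_2 .
\]
Here $a_1$ and $z'$ generate the image of $\pi_1\partial N_1'$, while $a_2$ and $z'$ generate $\langle y\rangle$.

Let $N_1,\dots,N_r\subset M$ be as in Subsection~\ref{sub:twisted}. Each is a homology solid torus. Let $z$ be $p_l$ times a generator of $H_1(N_l)$, with $p_l\ge1$. The group $G/\ncl{z}$ is the free product of the groups $\pi_1N_l/\ncl{z}$. Abelianizing gives
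\begin{equation}\label{eq:homology}
  \epsilon(z)=p_1\cdots p_r,\qquad \epsilon(\pi_1N_l)=\bigl(\epsilon(z)/p_l\bigr)\Z .
\end{equation}
The image of $y$ in $\bar V$ has order $p$, so it is conjugate into a finite free factor. Thus $y$ is conjugate in $\pi_1V$ into $\pi_1N_j$ for a solid torus $N_j$, and $p$ divides~$p_j$.

\smallskip
\emph{Step 3: torus knots.}
Suppose $N_1'$ is a solid torus, with core $x$ and $x^q=z'$. As for $y$, the element $x$ is conjugate into $\pi_1N_i$ for a solid torus $N_i$, and $q$ divides~$p_i$. Conjugate so that $x\in\pi_1N_i$. Since $p$ and $q$ are coprime, $pq$ divides $\epsilon(z)$ by~\eqref{eq:homology}. On the other hand, $\epsilon(z)$ divides $\epsilon(z')=pq$. So $z'=z$ and $\epsilon(z)=pq$.

If $i\ne j$, then $p_i=q$ and $p_j=p$. Hence $x$ generates $\pi_1N_i$, and $y$ generates $w(\pi_1N_j)w^{-1}$ for some $w\in\pi_1V$. Put $b_1=a_1$ and $b_2=w^{-1}a_2w$. Since $t$ normally generates $H$, condition~(a) of Definition~\ref{def:twisted} holds.

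If $i=j$, then $p_i=pq$. For the core $\xi$ of $N_i$ we have $x=\xi^p$ and $y=w\xi^qw^{-1}$, with $w\in\pi_1V$. Also $t=x^\alpha y^\beta$, where $p\alpha+q\beta=\epsilon(t)=1$. This is condition~(b).

\smallskip
\emph{Step 4: cable knots.}
Suppose $N_1'$ is the exterior of a nontrivial knot. This knot is fibered. Write $H'=\pi_1N_1'$, and let $\mu'$ and $\lambda'$ be its meridian and longitude, with $\epsilon(\mu')=p$. We have $H'\cap\pi_1V=\langle\mu',\lambda'\rangle$. So the fiber group $H'\cap F$ meets $\pi_1V$ only in $\langle\lambda'\rangle$.

By Lemma~\ref{lem:tree}, a nontrivial power of $\lambda'$ fixes an edge at~$v$. After conjugating in $\pi_1V$, this power lies in $\pi_1\partial N_i$, where $N_i$ is not a solid torus. In particular $i\ne j$. The image of this power in $\bar V$ is a nontrivial element of the free factor $\pi_1\partial N_i/\langle z\rangle$, and that factor is its centralizer. Therefore $\langle\mu',\lambda'\rangle\subset\pi_1\partial N_i$. Let $d$ be the index of this subgroup.

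We claim that $H'=\pi_1N_i$. Let $\widetilde M$ be the cover of $M$ corresponding to~$H'$. It is aspherical, so it is homotopy equivalent to~$N_1'$. The preimage of $\partial N_i$ contains a torus $\widetilde T$ with group $\langle\mu',\lambda'\rangle$. Since $H_2(\widetilde M)=0$, this torus is the entire boundary of a compact submanifold $\widetilde N$ in the interior of~$\widetilde M$. Every component of the preimage of $\overline{M\sm N_i}$ meets $\partial\widetilde M$. So $\widetilde N$ contains no such component, and it is a $d$-fold cover of~$N_i$.

Choose the homotopy equivalence $\widetilde M\to N_1'$ to restrict to a homeomorphism $\widetilde T\to\partial N_1'$. Its restriction to $\widetilde N$ has degree $\pm1$, so it is onto on fundamental groups. Hence $\pi_1\widetilde N=H'$, and $H'$ has index $d$ in $\pi_1N_i$. By~\eqref{eq:homology},
\[
  p\Z=\epsilon(H')\subset\epsilon(\pi_1N_i)\subset p_j\Z\subset p\Z .
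\]
Thus $p_j=p$, and $\mu'$ generates $H_1(N_i)$. In particular, $\mu'$ is represented by a simple closed curve on~$\partial N_i$.

Dehn filling along $\mu'$ extends $\widetilde N\to N_i$ to an unbranched $d$-fold cover $\widetilde N(\mu')\to N_i(\mu')$. The total space is simply connected, and the preimage of the filling solid torus is connected. So $\pi_1N_i(\mu')$ is cyclic of order~$d$. But $N_i(\mu')$ is a homology sphere, so $d=1$. This proves the claim.

It follows that $z\in H$, so $z'=z$. Since $y^p=z$ and $p_j=p$, the element $y$ generates $w(\pi_1N_j)w^{-1}$ for some $w\in\pi_1V$. As in Step~3, condition~(a) holds with $b_1=a_1$ and $b_2=w^{-1}a_2w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:torus}, $\Sigma(\phi)\cong\Sigma(M,t)$. By Proposition~\ref{prop:classify}, the element $t$ is peripheral or a twisted meridian. Lemma~\ref{lem:peripheral} applies in the first case and Proposition~\ref{prop:twisted} in the second.
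\end{proof}

\begin{thebibliography}{99}

\bibitem{Akb} S. Akbulut, \emph{Knot surgery and Scharlemann manifolds}, arXiv:1011.6274.

\bibitem{AK} S. Akbulut and R. Kirby, \emph{A potential smooth counterexample in dimension 4 to the Poincar\'e conjecture, the Schoenflies conjecture, and the Andrews--Curtis conjecture}, Topology \textbf{24} (1985), 375--390.

\bibitem{AC} J. J. Andrews and M. L. Curtis, \emph{Free groups and handlebodies}, Proc. Amer. Math. Soc. \textbf{16} (1965), 192--195.

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Cal} D. Calegari, \emph{4-spheres from fibered knots}, Geometry and the Imagination (blog), 2009.

\bibitem{CG} A. J. Casson and C. McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. \textbf{74} (1983), 119--137.

\bibitem{CK} J. C. Cha and M. H. Kim, \emph{Calegari's homotopy 4-spheres from fibered knots are standard}, arXiv:2411.10051.

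\bibitem{Dutra} E. Dutra, \emph{On killers of cable knot groups}, arXiv:1610.03691.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies \textbf{110}, Princeton University Press, 1985.

\bibitem{Gompf91} R. E. Gompf, \emph{Killing the Akbulut--Kirby 4-sphere, with relevance to the Andrews--Curtis and Schoenflies problems}, Topology \textbf{30} (1991), 97--115.

\bibitem{Gompf10} R. E. Gompf, \emph{More Cappell--Shaneson spheres are standard}, Algebr. Geom. Topol. \textbf{10} (2010), 1665--1681.

\bibitem{GAW} F. Gonz\'alez-Acu\~na and W. Whitten, \emph{Imbeddings of three-manifold groups}, Mem. Amer. Math. Soc. \textbf{99} (1992), no.~474.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

\bibitem{Iwase} Z. Iwase, \emph{Dehn-surgery along a torus $T^2$-knot}, Pacific J. Math. \textbf{133} (1988), 289--299.

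\bibitem{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem{MZ} J. Meier and A. Zupan, \emph{Generalized square knots and homotopy 4-spheres}, J. Differential Geom. \textbf{122} (2022), 69--129.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs \textbf{3}, American Mathematical Society, 2007.

\bibitem{Mya} A. G. Myasnikov, \emph{Extended Nielsen transformations and the trivial group}, Math. Notes \textbf{35} (1984), 258--261.

\bibitem{SWW} D. S. Silver, W. Whitten and S. G. Williams, \emph{Knot groups with many killers}, arXiv:0909.3275.

\bibitem{Suciu} A. I. Suciu, \emph{Infinitely many ribbon knots with the same fundamental group}, Math. Proc. Cambridge Philos. Soc. \textbf{98} (1985), 481--492.

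\bibitem{Tsau} C. M. Tsau, \emph{Nonalgebraic killers of knot groups}, Proc. Amer. Math. Soc. \textbf{95} (1985), 139--146.

\bibitem{Whi} W. Whitten, \emph{Knot complements and groups}, Topology \textbf{26} (1987), 41--44.

\end{thebibliography}

\end{document}
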